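\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{\mathsf{s}\mathcal{E}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Ex}{Ex}
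\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\title{The effective model structure via partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gambino, Henry, Sattler and Szumi{\l}o that
simplicial objects in a countably lextensive category carry the effective model structure.
We define the weak equivalences by an explicit formula involving Kan's $\Ex^\infty$ functor
and countable coproduct decompositions, and check the axioms directly from classical facts
about simplicial sets. Left and right properness follow by the same method.
\end{abstract}

\section*{Introduction}

\noindent\textbf{Context and motivation.}
Let $\E$ be a countably lextensive category and $\sE$ the category of simplicial objects
in $\E$. Each $E \in \E$ gives a functor $\Hom(E,-) \colon \sE \to \sSet$, and a map of
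$\sE$ is called a (trivial) fibration if all these functors send it to a (trivial) Kan
fibration. Gambino, Henry, Sattler and Szumi{\l}o proved that these classes belong to a
model structure, the \emph{effective model structure} \cite[Theorem~9.9]{GHSS}.

Model structures of this kind go back to Quillen \cite[Section~II.4]{Quillen}. They are
usually obtained by transfer from simplicial sets, when either all objects are fibrant or
there are enough small objects to test against; see also \cite{CorobCook}. In particular,
H\"ormann \cite[Theorem~6.1]{Hormann} independently obtained the effective model structure
when $\E$ is infinitary extensive and every object is a coproduct of $\mathbb{N}$-small
objects. In general, $\Hom(E,-)$ preserves neither cell attachments nor sequential
colimits, and it need not send trivial cofibrations to weak equivalences. The proof
in~\cite{GHSS}, which is the only one we know in full generality, instead follows the
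constructive treatment of simplicial sets in~\cite{GSS} (see also~\cite{Henry}) and
develops the homotopy theory inside $\sE$. It passes through a Reedy-theoretic description
of cofibrations, the construction of pushforwards along cofibrations, the Frobenius
property, the equivalence and fibration extension properties, and an auxiliary model
structure on cofibrant objects. The purpose of this paper is to show that the theorem
can be proved without any of these steps.

\smallskip\noindent\textbf{Main results.}
For $E \in \E$ and $X \in \sE$, consider the Kan complex
\begin{equation}\tag{$\ast$}
  \Gamma_E X = \colim_{\U} \prod_{U \in \U} \Ex^\infty \Hom(U,X),
\end{equation}
where $\U$ runs over the decompositions of $E$ as a countable coproduct of non-initial
objects, ordered by refinement. We prove the following.
\begin{itemize}[itemsep=0ex]
\item Theorem~\ref{thm:main}: the effective model structure exists for every countably
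  lextensive $\E$, and its weak equivalences are the maps that every $\Gamma_E$ sends to a
  weak equivalence. Between fibrant objects, or between fibrations over a common base,
  they are the pointwise weak equivalences. This contains all three parts of
  \cite[Theorem~9.9]{GHSS}.
\item Proposition~\ref{prop:proper}: the model structure is right and left proper. These
  are \cite[Proposition~10.4 and Corollary~12.18]{GHSS}, the second of which is obtained
  there through the homotopy theory of semisimplicial objects.
\end{itemize}

\smallskip\noindent\textbf{Novel aspects.}
With ($\ast$) as the definition, the 2-out-of-3 property is immediate, and two things
remain to be shown. First, trivial cofibrations are weak equivalences. For this we run the
small object argument in $\sE$ side by side with the ordinary one in each simplicial set
$\Hom(U,X)$. The two results agree after passing to partitions, so $\Gamma_E$ does not
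distinguish them. This comparison also proves the factorisation axioms. Secondly, a
fibration that is a weak equivalence is trivial. Here a lifting problem is solved on each
member of a partition, and the solutions combine because the members are disjoint.

The idea behind ($\ast$) comes from the local homotopy theory of Joyal and Jardine
\cite{Jardine87}. The formula is the plus construction, for the topology generated by
partitions, applied to $\Ex^\infty$. Detecting weak equivalences on sections of a
sheafified $\Ex^\infty$ is the method of Jardine's work on Boolean localisation
\cite{Jardine96}. Local lifting criteria analogous to our
Proposition~\ref{prop:acyclic-fib} appear in \cite{Jardine87,DI,Low}, and the transport of
homotopical constructions along sheafification is a theme of~\cite{Beke}. What we add is
the observation that, for partitions, these ideas construct the effective model structure
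in a few elementary steps. We use no result of those papers or of~\cite{GHSS}. The
homotopical input is the textbook theory of simplicial sets listed in
Section~\ref{sec:kan}; facts about $\sSet$ are also the starting point of
\cite[Section~1]{GHSS}.

\smallskip\noindent\textbf{Outline of the paper.}
Sections~\ref{sec:kan} and~\ref{sec:partitions} contain definitions and preliminaries.
Section~\ref{sec:wfs} constructs the weak factorisation systems,
Section~\ref{sec:weq} studies the weak equivalences, and Section~\ref{sec:model}
deduces the main results.

\smallskip\noindent\textbf{Remark.}
Like~\cite{GHSS}, we work in ZFC with locally small categories. Much of that paper also has
a constructive reading, whereas our proof uses excluded middle and choice. We do not
revisit its results on descent and on the associated $\infty$-category.

\section{Kan fibrations}\label{sec:kan}

In this section we fix the classes of maps under discussion and state what we need about
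simplicial sets. Let $\E$ be a category with finite limits. For $E \in \E$ and
$X \in \sE$, the simplicial set $\Hom(E,X)$ has $\E(E,X_n)$ as its set of $n$-simplices.

\begin{definition}\label{def:classes}
A map $f$ of $\sE$ is a \emph{fibration}, a \emph{trivial fibration} or a \emph{pointwise
weak equivalence} if, for every $E \in \E$, the map $\Hom(E,f)$ is respectively a Kan
fibration, a trivial Kan fibration or a weak homotopy equivalence. A \emph{cofibration} is
a map with the left lifting property against trivial fibrations, and a \emph{trivial
cofibration} is one with the left lifting property against fibrations.
\end{definition}

Fibrations and trivial fibrations are closed under composition, pullback and retracts,
since this is so in $\sSet$. When $E$ is initial, $\Hom(E,X)$ is a point, so only
non-initial $E$ need be tested.

For maps $i$ and $g$ of simplicial sets, let $\Prob(i,g)$ be the set of lifting problems
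of $i$ against $g$. A simplicial set $K$ is \emph{finite} if it has finitely many
non-degenerate simplices. It is then a finite colimit of standard simplices, so the functor
$E \mapsto \sSet(K,\Hom(E,X))$ is represented by a finite limit $X(K)$ in $\E$. For
$i \colon K \to L$ between finite simplicial sets and $f \colon X \to Y$ in $\sE$, we set
$\Prob(i,f) = X(K) \times_{Y(K)} Y(L)$. Thus, naturally in $E$,
\begin{equation}\label{eq:prob}
  \E(E,\Prob(i,f)) \cong \Prob(i,\Hom(E,f)).
\end{equation}
By the Yoneda lemma, all the maps $\Hom(E,f)$ have the right lifting property against $i$
exactly when $X(L) \to \Prob(i,f)$ has a section. Hence our (trivial) fibrations are those
of \cite[Definition~1.3]{GHSS}.

We use the following classical facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Monomorphisms, weak homotopy equivalences and Kan fibrations form a left
  and right proper model structure on $\sSet$. Its trivial fibrations are the maps with
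  the right lifting property against the inclusions $\partial\Delta[n] \to \Delta[n]$
  (\cite[Section~II.3]{Quillen}, \cite[Theorem~13.1.13]{Hirschhorn}).
\item\label{S2} Kan's functor $\Ex^\infty = \colim_k \Ex^k$, where
  $(\Ex^k A)_n = \sSet(\sd^k\Delta[n],A)$ and $\sd^k\Delta[n]$ is finite, preserves finite
  limits and Kan fibrations and takes values in Kan complexes. The natural map
  $A \to \Ex^\infty A$ is an injective weak equivalence
  (\cite{Kan}, \cite[Section~III.4]{GJ}). In particular, $\Ex^\infty$ preserves
  monomorphisms and weak equivalences.
\item\label{S3} Small products and filtered colimits preserve Kan fibrations and weak
  equivalences between Kan complexes. Indeed, horns are finite, and $\pi_0$ and the
  homotopy groups of Kan complexes commute with both operations.
\end{enumerate}

\begin{lemma}\label{lem:reflect}
Let $p \colon A \to B$ be a Kan fibration of simplicial sets. A lifting problem against $p$
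has a solution whenever the induced problem against $\Ex^\infty p$ has one.
\end{lemma}

\begin{proof}
Let $A' = B \times_{\Ex^\infty B} \Ex^\infty A$. By \ref{S2} and right properness,
$A' \to \Ex^\infty A$ is a weak equivalence, so the comparison map $A \to A'$ is an
injective weak equivalence. Lifting it against $p$ gives a retraction $r \colon A' \to A$
over $B$. A solution against $\Ex^\infty p$ yields a solution against $A' \to B$, and
composing with $r$ solves the original problem.
\end{proof}

\section{Lextensive categories and partitions}\label{sec:partitions}

From now on $\E$ is \emph{countably lextensive}: it has finite limits and countable
coproducts, and these coproducts are disjoint and stable under pullback (equivalently, they
are van Kampen colimits; cf.~\cite{CLW}). In particular, coproduct inclusions are
monomorphisms, and an object with a map to an initial object is initial. This section
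describes the colimits in $\sE$ that we need, and then introduces partitions.

A map of $\E$ is a \emph{complemented inclusion} if it is isomorphic to a coproduct
inclusion $A \to A \sqcup C$. Such maps are stable under pullback. Colimits in $\sE$ exist
whenever they exist in each degree, which gives us two kinds besides countable coproducts.
\begin{itemize}[itemsep=0ex]
\item If $A \to B$ is a levelwise complemented inclusion, with $B_n = A_n \sqcup C_n$, then
  its pushout along any $A \to X$ exists and is $X_n \sqcup C_n$ in degree $n$.
\item A sequence $X^0 \to X^1 \to \cdots$ with $X^{k+1}_n = X^k_n \sqcup C^k_n$ has a
  colimit, which is $X^0_n \sqcup \coprod_k C^k_n$ in degree $n$.
\end{itemize}
For a finite simplicial set $K$ and $E \in \E$, define $K \cdot E \in \sE$ by
$(K \cdot E)_n = \coprod_{K_n} E$. Maps $K \cdot E \to X$ correspond naturally to maps
$K \to \Hom(E,X)$.

A \emph{partition} of $E \in \E$ is a countable set $\U$ of non-initial subobjects of $E$
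such that $\coprod_{U \in \U} U \to E$ is invertible. In this case
\begin{equation}\label{eq:glue}
  \Hom(E,X) \cong \prod_{U \in \U} \Hom(U,X)
\end{equation}
naturally in $X \in \sE$. A partition $\V$ \emph{refines} $\U$ if each of its members is
contained in a member of $\U$, which is then unique by disjointness. Partitioning each
member of a partition produces a refinement. Any two partitions have a common refinement,
given by the non-initial intersections of their members. Complemented subobjects of $E$ are
classified by maps $E \to 1 \sqcup 1$, so they form a set. The partitions of $E$ therefore
form a directed set $\Part(E)$.

By a \emph{presheaf} we always mean a presheaf on the full subcategory of non-initial
objects of $\E$. An object $A \in \E$ gives a presheaf $\y A = \E(-,A)$, and $X \in \sE$
gives a simplicial presheaf $\y X = \Hom(-,X)$. Limits and colimits of presheaves are formed
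objectwise.

\begin{definition}
A map of presheaves $F \to G$ is \emph{dense} if it is objectwise injective and, for every
non-initial $U$ and $x \in G(U)$, there is a partition $\V$ of $U$ such that $x|_V$ lies in
$F(V)$ for all $V \in \V$. A map of simplicial presheaves is dense if it is dense in each
degree.
\end{definition}

\begin{lemma}\label{lem:dense}\leavevmode
\begin{enumerate}
\item\label{dense:sum} If $F_j \to \y A_j$ is a countable family of dense maps, then
  $\coprod_j F_j \to \y(\coprod_j A_j)$ is dense.
\item\label{dense:finite} Let $F \to G$ be a dense map of simplicial presheaves and $K$ a
  finite simplicial set. For every map $K \to G(U)$ there is a partition $\V$ of $U$ such
  that the restriction $K \to G(V)$ factors through $F(V)$ for all $V \in \V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{dense:sum}, let $U$ be non-initial. The maps
$\E(U,A_j) \to \E(U,\coprod_j A_j)$ are injective and have disjoint images, which proves
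injectivity. Given $x \colon U \to \coprod_j A_j$, the non-initial pullbacks of the
summands form a partition of $U$, and on each member $x$ factors through some $A_j$. Now
partition each member further, using the density of $F_j \to \y A_j$.

For \ref{dense:finite}, choose a suitable partition for the image of each non-degenerate
simplex of $K$, and take a common refinement of these finitely many partitions.
\end{proof}

\section{The two weak factorisation systems}\label{sec:wfs}

We now factor the maps of $\sE$. The construction is the one used in
\cite[Theorem~3.14]{GHSS}, but we analyse it by comparison with Quillen's small object
argument in $\sSet$. Let $I$ be a countable set of monomorphisms $i \colon K_i \to L_i$
between finite simplicial sets. Call a map $p$ of $\sE$ an \emph{$I$-fibration} if every
$\Hom(E,p)$ has the right lifting property against $I$. Equivalently, $p$ has the right
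lifting property against all the maps $K_i \cdot E \to L_i \cdot E$.

\begin{proposition}\label{prop:soa}
Every map $f \colon X \to Y$ of $\sE$ has a factorisation
$X \xrightarrow{j} Z \xrightarrow{p} Y$ with the following properties.
\begin{enumerate}
\item\label{soa:left} The map $j$ is a levelwise complemented inclusion and has the left
  lifting property against $I$-fibrations.
\item\label{soa:dense} The map $\y j$ factors as $\y X \to S \to \y Z$, where $S \to \y Z$
  is dense and each $\Hom(U,X) \to S(U)$ is a relative $I$-cell complex of simplicial sets.
\item\label{soa:right} The map $p$ is an $I$-fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
We define objects $X^k$ over $Y$ and simplicial presheaves $S^k$ over $\y Y$, starting from
$X^0 = X$ and $S^0 = \y X$. Given these at stage $k$, let
\[
  P^k_i = \Prob(i, X^k \to Y), \qquad
  Q^k_i(U) = \Prob\bigl(i, S^k(U) \to \Hom(U,Y)\bigr).
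\]
So $P^k_i$ is an object of $\E$ and $Q^k_i$ is a presheaf. The universal lifting problems
provide the top maps of the following pushouts, together with compatible maps from their
lower left corners to $Y$ and $\y Y$:
\begin{equation}\label{eq:cells}
\begin{tikzcd}
  \coprod_i K_i \cdot P^k_i \ar[r] \ar[d] & X^k \ar[d] &
  \coprod_i K_i \times Q^k_i \ar[r] \ar[d] & S^k \ar[d] \\
  \coprod_i L_i \cdot P^k_i \ar[r] & X^{k+1} &
  \coprod_i L_i \times Q^k_i \ar[r] & S^{k+1}.
\end{tikzcd}
\end{equation}
Put $Z = X^\omega = \colim_k X^k$ and $S = S^\omega = \colim_k S^k$. The colimits in $\sE$
are of the kinds described in Section~\ref{sec:partitions}, so they exist. Explicitly, let
$N_n$ be the countable set of pairs $(i,\sigma)$ with $\sigma$ an $n$-simplex of $L_i$ not
in $K_i$. Then, for all $k \le \omega$,
\begin{equation}\label{eq:levels}
  X^k_n = X_n \sqcup \coprod_{l<k} \, \coprod_{(i,\sigma) \in N_n} P^l_i, \qquad
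  S^k_n = \y X_n \sqcup \coprod_{l<k} \, \coprod_{(i,\sigma) \in N_n} Q^l_i.
\end{equation}
Part~\ref{soa:left} follows, since left lifting properties are inherited by coproducts,
pushouts and sequential composites. By construction, $\Hom(U,X) \to S(U)$ is a relative
$I$-cell complex.

Next we define compatible maps $\varphi^k \colon S^k \to \y X^k$ over $\y Y$, with
$\varphi^0$ the identity. By~\eqref{eq:prob}, composition with $\varphi^k$ gives maps
$\psi^k_i \colon Q^k_i \to \y P^k_i$. An element $q \in Q^k_i(U)$ thus determines a map
$L_i \cdot U \to L_i \cdot P^k_i \to X^{k+1}$, that is, a map $L_i \to \Hom(U,X^{k+1})$.
It lies over the bottom map of $q$, and on $K_i$ it is the top map of $q$ followed by
$\varphi^k$. These maps extend $\varphi^k$ to $\varphi^{k+1}$, and $\varphi^\omega$ is
induced on the colimit. On the summands in~\eqref{eq:levels}, $\varphi^k$ is given by the
identity of $\y X_n$ and the maps $\psi^l_i$ for $l<k$.

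We show that $\varphi^k$ is dense by induction on $k \le \omega$. Suppose that $\varphi^l$
is dense for all $l<k$. Then $\psi^l_i$ is injective, and its image at $U$ consists of the
problems whose top map $K_i \to \Hom(U,X^l)$ factors through $S^l(U)$. So $\psi^l_i$ is
dense by Lemma~\ref{lem:dense}\ref{dense:finite}. Hence $\varphi^k$ is dense
by~\eqref{eq:levels} and Lemma~\ref{lem:dense}\ref{dense:sum}. The case $k=\omega$
completes the proof of~\ref{soa:dense}.

For~\ref{soa:right}, take a lifting problem of $i \in I$ against $\Hom(E,p)$, with $E$
non-initial. By Lemma~\ref{lem:dense}\ref{dense:finite}, there is a partition of $E$ such
that, on each member $U$, the top map factors through $S(U)$. Since $K_i$ is finite, it
factors through $S^k(U)$ for some $k$ depending on $U$. The problem restricted to $U$
therefore comes from an element of $Q^k_i(U)$, and the corresponding cell of $S^{k+1}(U)$
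solves it. By~\eqref{eq:glue}, these solutions together solve the original problem.
\end{proof}

We apply this to the set of boundary inclusions and to the set of horn inclusions.

\begin{corollary}\label{cor:wfs}\leavevmode
\begin{enumerate}
\item\label{wfs:exist} The pairs (cofibrations, trivial fibrations) and (trivial
  cofibrations, fibrations) are weak factorisation systems on $\sE$.
\item\label{wfs:retract} A cofibration (respectively, trivial cofibration)
  $u \colon A \to B$ is a retract under $A$ of the map $j \colon A \to Z$ obtained by
  applying Proposition~\ref{prop:soa} to $u$ and the boundary (respectively, horn)
  inclusions.
\item\label{wfs:pushout} Pushouts along cofibrations exist.
\end{enumerate}
\end{corollary}

\begin{proof}
Factorisations exist by Proposition~\ref{prop:soa}, the left classes are defined by lifting,
and the right classes are closed under retracts. So the retract argument
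gives~\ref{wfs:exist}. If $u = pj$ is as in~\ref{wfs:retract}, lifting $u$ against $p$
gives $s \colon B \to Z$ with $su = j$ and $ps = \id$, as required. Moreover, $u$ is the
pullback of $j$ along $s$: it is a monomorphism because $j$ is, and $sb = ja$ implies
$b = pja = ua$. Hence $u$ is a levelwise complemented inclusion, which
proves~\ref{wfs:pushout}.
\end{proof}

\begin{remark}\label{rem:enriched}
In \cite[Definition~3.2 and Theorem~4.2]{GHSS} the left classes are defined by an enriched
lifting property of $u$ against $p$, namely that the lifting problems of $E \times u$
against $p$ have solutions natural in $E \in \E$. This gives the same classes as ours.
Taking $E=1$ gives the ordinary lifting property. Conversely, let $p \colon X \to Y$ be an
$I$-fibration and choose sections of the maps $X(L_i) \to \Prob(i,p)$. A lifting problem of
$E \times (K_i \cdot P \to L_i \cdot P)$ against $p$ is a map $E \times P \to \Prob(i,p)$,
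and the section solves it naturally in $E$. Natural solutions extend over the coproducts,
pushouts and sequential colimit that build $j$, because $E \times -$ preserves these
colimits, which are coproducts in each degree. They also pass to retracts, so
Corollary~\ref{cor:wfs}\ref{wfs:retract} applies.
\end{remark}

\section{Weak equivalences}\label{sec:weq}

In this section we define the weak equivalences and relate them to the two weak
factorisation systems. For a non-initial object $E$ and a simplicial presheaf $F$, let
\[
  \Gamma_E F = \colim_{\U \in \Part(E)} \prod_{U \in \U} \Ex^\infty F(U),
\]
where the transition maps are given by restriction. For $X \in \sE$ we abbreviate
$\Gamma_E \y X$ to $\Gamma_E X$. The partition $\{E\}$ provides a natural map
$\Hom(E,X) \to \Gamma_E X$.

\begin{lemma}\label{lem:gamma}
The functor $\Gamma_E$ preserves finite limits and sends
\begin{enumerate}
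\item\label{gamma:fib} objectwise Kan fibrations to Kan fibrations,
\item\label{gamma:weq} objectwise weak equivalences to weak equivalences,
\item\label{gamma:dense} dense maps to isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Part(E)$ is directed, everything except~\ref{gamma:dense} follows from \ref{S2}
and~\ref{S3}. Let $F \to G$ be dense. Then $\Gamma_E F \to \Gamma_E G$ is injective, as
$\Gamma_E$ preserves finite limits. An $n$-simplex of $\Gamma_E G$ is represented by a
partition $\U$ of $E$ and maps $\sd^{k_U}\Delta[n] \to G(U)$ for $U \in \U$. Their domains
are finite, so by Lemma~\ref{lem:dense}\ref{dense:finite} each $U$ has a partition on whose
members the corresponding map factors through $F$. The union of these partitions refines
$\U$ and exhibits the simplex as one of $\Gamma_E F$.
\end{proof}

\begin{definition}\label{def:weq}
A map $f$ of $\sE$ is a \emph{weak equivalence} if $\Gamma_E f$ is a weak homotopy
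equivalence for every non-initial $E \in \E$.
\end{definition}

Weak equivalences satisfy 2-out-of-3 and are closed under retracts, as this holds in
$\sSet$. They include the pointwise weak equivalences by
Lemma~\ref{lem:gamma}\ref{gamma:weq}.

\begin{proposition}\label{prop:tcof}
Trivial cofibrations are weak equivalences.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:wfs}\ref{wfs:retract}, it suffices to treat a map $j \colon X \to Z$
obtained from Proposition~\ref{prop:soa} with $I$ the set of horn inclusions. Then $\y j$
is an objectwise anodyne extension $\y X \to S$ followed by a dense map $S \to \y Z$. By
Lemma~\ref{lem:gamma}, $\Gamma_E$ sends the first to a weak equivalence and the second to
an isomorphism.
\end{proof}

\begin{proposition}\label{prop:acyclic-fib}
A map is a trivial fibration if and only if it is a fibration and a weak equivalence.
\end{proposition}

\begin{proof}
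A trivial fibration is a fibration and a pointwise weak equivalence. Conversely, let
$f \colon X \to Y$ be a fibration and a weak equivalence, and take a lifting problem of
$\partial\Delta[n] \to \Delta[n]$ against $\Hom(E,f)$, with $E$ non-initial. By
Lemma~\ref{lem:gamma}\ref{gamma:fib} and \ref{S1}, $\Gamma_E f$ is a trivial Kan fibration.
Hence there is a diagonal filler in the outer rectangle of
\[
\begin{tikzcd}
  \partial\Delta[n] \ar[r] \ar[d] & \Hom(E,X) \ar[r] \ar[d] & \Gamma_E X \ar[d] \\
  \Delta[n] \ar[r] & \Hom(E,Y) \ar[r] & \Gamma_E Y.
\end{tikzcd}
\]
Since $\Delta[n]$ and $\partial\Delta[n]$ are finite and $\Part(E)$ is directed, there is a
stage $\U$ of the colimit at which the filler is defined and both triangles commute. Thus,
for each $U \in \U$, the problem restricted to $U$ has a solution against
$\Ex^\infty \Hom(U,f)$. As $\Hom(U,f)$ is a Kan fibration, Lemma~\ref{lem:reflect} gives a
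solution against $\Hom(U,f)$ itself. By~\eqref{eq:glue}, these solutions together solve the
original problem.
\end{proof}

\begin{remark}
The partitions cannot be left out of Definition~\ref{def:weq}, even for $\E = \Set$. Let
$X$ be the infinite path $0 \to 1 \to 2 \to \cdots$, regarded as a one-dimensional
simplicial set. The inclusion of the vertex $0$ is a trivial cofibration. However,
$\Hom(\mathbb{N},X) = X^{\mathbb{N}}$ is disconnected, since no finite zigzag joins
$(0,0,0,\ldots)$ to $(0,1,2,\ldots)$. These vertices become connected in
$\Gamma_{\mathbb{N}} X$ once $\mathbb{N}$ is partitioned into singletons.
\end{remark}

\section{The effective model structure}\label{sec:model}

We now assemble the results above. Since $\sE$ may lack some finite colimits, we use the
notion of model structure of \cite[Section~9]{GHSS}. On a category with initial and
terminal objects, it is given by classes of maps $\mathbf{W}$, $\mathbf{C}$, $\mathbf{F}$
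such that $(\mathbf{C}, \mathbf{F} \cap \mathbf{W})$ and
$(\mathbf{C} \cap \mathbf{W}, \mathbf{F})$ are weak factorisation systems, $\mathbf{W}$
satisfies 2-out-of-3, and pushouts along $\mathbf{C}$ and pullbacks along $\mathbf{F}$
exist. The two weak factorisation systems determine $\mathbf{W}$.

\begin{theorem}[The effective model structure]\label{thm:main}
Let $\E$ be a countably lextensive category.
\begin{enumerate}
\item\label{main:exist} There is a model structure on $\sE$ whose weak factorisation systems
  are those of Corollary~\ref{cor:wfs} and whose weak equivalences are those of
  Definition~\ref{def:weq}.
\item\label{main:fibrant} Between fibrant objects, the weak equivalences are exactly the
  pointwise weak equivalences.
\item\label{main:slice} For any $B \in \sE$ and fibrations $X \to B$ and $Y \to B$, a map
  $f \colon X \to Y$ over $B$ is a weak equivalence exactly when it is a pointwise weak
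  equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
The category $\sE$ has finite limits, an initial object and, by Corollary~\ref{cor:wfs},
pushouts along cofibrations. Weak equivalences satisfy 2-out-of-3, and
Proposition~\ref{prop:acyclic-fib} identifies $\mathbf{F} \cap \mathbf{W}$ with the trivial
fibrations. A trivial cofibration is a cofibration, because trivial fibrations are
fibrations, and it is a weak equivalence by Proposition~\ref{prop:tcof}. Conversely, let
$u$ be a cofibration and a weak equivalence, and write $u = pj$ with $j$ a trivial
cofibration and $p$ a fibration. Then $p$ is a weak equivalence by 2-out-of-3, hence a
trivial fibration. So $u$ lifts against $p$ and is a retract of $j$, which makes it a
trivial cofibration. This proves~\ref{main:exist}.

Part~\ref{main:fibrant} is the case $B=1$ of~\ref{main:slice}, for which we use Brown's
factorisation argument~\cite{Brown}. We already know that pointwise weak equivalences are
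weak equivalences. Suppose that $f$ is a weak equivalence, and factor
$(\id,f) \colon X \to X \times_B Y$ as a trivial cofibration $j \colon X \to Z$ followed by
a fibration. The two projections of $X \times_B Y$ are fibrations, so we obtain fibrations
$p \colon Z \to X$ and $q \colon Z \to Y$ with $pj = \id$ and $qj = f$. Both are weak
equivalences by 2-out-of-3, hence trivial fibrations, hence pointwise weak equivalences. It
follows that $j$, and therefore $f$, is a pointwise weak equivalence.
\end{proof}

The same tools give properness.

\begin{proposition}\label{prop:proper}
For every countably lextensive $\E$, the effective model structure on $\sE$ is right and
left proper.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gamma}, the functors $\Gamma_E \colon \sE \to \sSet$ preserve pullbacks
and fibrations, and by definition they jointly detect weak equivalences. So right properness
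follows from that of $\sSet$.

For left properness, let $u \colon A \to B$ be a cofibration and $f \colon A \to X$ a weak
equivalence. We must show that $B \to B \sqcup_A X$ is a weak equivalence. The map $f$ is a
trivial cofibration followed by a trivial fibration, and both cofibrations and trivial
cofibrations are stable under pushout. We may therefore assume that $f$ is a trivial
fibration, and so a pointwise weak equivalence. By
Corollary~\ref{cor:wfs}\ref{wfs:retract} and closure of weak equivalences under retracts, we
may also replace $u$ by a map $j \colon A \to Z$ from Proposition~\ref{prop:soa}. With $S$
as in that proposition, consider the square
\[
\begin{tikzcd}
  S \ar[r] \ar[d] & S \sqcup_{\y A} \y X \ar[d] \\
  \y Z \ar[r] & \y(Z \sqcup_A X).
\end{tikzcd}
\]
The top map is an objectwise weak equivalence by left properness of $\sSet$, and the left
map is dense. In degree $n$, the right map is obtained from the left one by replacing the
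first summands $\y A_n$ and $A_n$ in~\eqref{eq:levels} with $\y X_n$ and $X_n$. It is thus
dense by Lemma~\ref{lem:dense}\ref{dense:sum}. By Lemma~\ref{lem:gamma}, every $\Gamma_E$
sends the bottom map to a weak equivalence.
\end{proof}

\begin{thebibliography}{GHSS22}
\small

\bibitem[Bek00]{Beke} T.~Beke, \emph{Sheafifiable homotopy model categories},
Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem[Bro73]{Brown} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf
cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[CLW93]{CLW} A.~Carboni, S.~Lack and R.~F.~C. Walters, \emph{Introduction to
extensive and distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993), 145--158.

\bibitem[Cor17]{CorobCook} G.~Corob Cook, \emph{Homotopical algebra in categories with
enough projectives}, arXiv:1703.00569 (2017).

\bibitem[DI04]{DI} D.~Dugger and D.~C. Isaksen, \emph{Weak equivalences of simplicial
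presheaves}, Contemp. Math. \textbf{346} (2004), 97--113.

\bibitem[GHSS22]{GHSS} N.~Gambino, S.~Henry, C.~Sattler and K.~Szumi{\l}o, \emph{The
effective model structure and $\infty$-groupoid objects}, Forum Math. Sigma \textbf{10}
(2022), e34; arXiv:2102.06146.

\bibitem[GSS22]{GSS} N.~Gambino, C.~Sattler and K.~Szumi{\l}o, \emph{The constructive
Kan--Quillen model structure: two new proofs}, Quart. J. Math. \textbf{73} (2022),
1307--1373.

\bibitem[GJ99]{GJ} P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory},
Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem[Hen19]{Henry} S.~Henry, \emph{A constructive account of the Kan--Quillen model
structure and of Kan's $\Ex^\infty$ functor}, arXiv:1905.06160 (2019).

\bibitem[Hir03]{Hirschhorn} P.~S. Hirschhorn, \emph{Model categories and their
localizations}, Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

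\bibitem[H\"or21]{Hormann} F.~H\"ormann, \emph{Model category structures on simplicial
objects}, arXiv:2103.01156 (2021).

\bibitem[Jar87]{Jardine87} J.~F. Jardine, \emph{Simplicial presheaves}, J. Pure Appl.
Algebra \textbf{47} (1987), 35--87.

\bibitem[Jar96]{Jardine96} J.~F. Jardine, \emph{Boolean localization, in practice},
Doc. Math. \textbf{1} (1996), 245--275.

\bibitem[Kan57]{Kan} D.~M. Kan, \emph{On c.s.s.\ complexes}, Amer. J. Math. \textbf{79}
(1957), 449--476.

\bibitem[Low14]{Low} Z.~L. Low, \emph{Internal and local homotopy theory},
arXiv:1404.7788 (2014).

\bibitem[Qui67]{Quillen} D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in
Mathematics 43, Springer, 1967.

\end{thebibliography}
\end{document}
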